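\documentclass{amsproc}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An elementary proof of quasi-isometric rigidity]{An elementary proof of quasi-isometric rigidity for a class of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bounds and Xie proved that right-angled Coxeter groups defined by finite thick generalized $m$-gons, $m\ge3$, are quasi-isometrically rigid. We give a direct proof. The building structure of the Davis complex is read off from the exponential map. The rigidity theorem for Fuchsian buildings, with the quasiconformal analysis behind it, is replaced by a convexity inequality for $2$-cycles and plane hyperbolic geometry.
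\end{abstract}

\maketitle

\section{Introduction}

This note concerns quasi-isometries between right-angled Coxeter groups whose defining graphs are generalized polygons. Its purpose is to give an elementary proof of a theorem of Bounds and Xie \cite{BX}.

The right-angled Coxeter group $W_\Gamma$ of a finite simplicial graph $\Gamma$ has one generator of order two for each vertex and one commutation relation for each edge. It acts properly and cocompactly on its Davis complex $\Sigma_\Gamma$. A \emph{generalized $m$-gon} is a connected bipartite graph of diameter $m$ and girth $2m$. It is \emph{thick} if all valences are at least $3$.

\begin{theorem}[Bounds--Xie]\label{main}
Let $\Gamma_1$ and $\Gamma_2$ be finite thick generalized polygons, of diameters $m_1,m_2\ge3$. Every quasi-isometry $f:\Sigma_{\Gamma_1}\to\Sigma_{\Gamma_2}$ is within bounded distance of an isomorphism of square complexes, and hence of an isometry. Consequently $W_{\Gamma_1}$ is quasi-isometric to $W_{\Gamma_2}$ exactly when $\Gamma_1\cong\Gamma_2$.
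\end{theorem}

The idea is to let $f$ act on infinite cellular $2$-cycles. Each square $o$ has a radial cycle $z_o$, which has the least $\ell^p$ norm among cycles with value $1$ at $o$. A quantitative form of this fact (Proposition \ref{ineq}) is the only estimate we need, and we use it twice. It first shows that $f_*z_o$ is almost radial near most squares, from which we deduce that $f_*$ essentially preserves the norm of $z_o$. It then forces $f_*z_o$ to be exactly radial for infinitely many $o$. Both times, a geometric statement (Proposition \ref{radial}) turns preservation of a radial cycle into an isomorphism.

The proof in \cite{BX} has two parts. One shows that $\Sigma_\Gamma$ is a Fuchsian building, by propagating labels along paths and growing apartments out of disks. This can be shortened by quoting a local criterion for buildings; see \cite{Ti}, \cite{GP} and \cite[Section 10]{Sh}. The other part, needed on either route, is Xie's rigidity theorem for Fuchsian buildings \cite{Xie}. That theorem combines quasiconformal analysis on Loewner spaces, as used by Bourdon and Pajot \cite{BP} in the right-angled case, with a long study of combinatorial cross ratios. Here the first part is reduced to Proposition \ref{retraction}, and the second is replaced by Sections 4--6. We quote only textbook facts on Davis complexes, buildings and CAT($-1$) spaces. No metric or measure on the boundary is needed.

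Several ingredients come from earlier work. The plan of zooming in and then proving a Liouville theorem is that of \cite{BP}. The weights $q_w$ and their critical exponent go back to Bourdon \cite{Bo}. Radial cycles are classical, and L\'opez Neumann \cite{LN} used them with a convexity argument to find the critical exponent of top-degree $\ell^p$-homology. What we add to that argument is the error term in Proposition \ref{ineq} and its use for rigidity. Recognizing walls at infinity and recovering vertices by Gauss--Bonnet follows \cite{Xie}, although our test for walls is different. Charney and Lytchak \cite{CL} recognized spherical and Euclidean buildings by the discreteness of geodesic extensions, which is also the property behind Proposition \ref{retraction}.

Section 2 collects the background, and Section 3 shows that the Davis complex is a building. Section 4 proves the inequality for cycles. Section 5 treats quasi-isometries that preserve a radial cycle centered at infinity. Theorem \ref{main} is proved in Section 6.

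\section{Preliminaries}

Throughout, $\Gamma$ is a finite thick generalized $m$-gon with $m\ge 3$, and $X=\Sigma_\Gamma$. Primes refer to a second such complex $X'$. The letter $C$ denotes various positive constants.

\subsection{Right-angled Coxeter groups}
The complex $X$ has vertex set $W_\Gamma$, an edge $\{g,gv\}$ for each $g\in W_\Gamma$ and vertex $v$ of $\Gamma$, and a square $\{g,gu,guv,gv\}$ for each $g$ and edge $uv$ of $\Gamma$. It is simply connected, and each vertex link is $\Gamma$ \cite{Da}. We call the squares \emph{chambers}. A \emph{panel} is the set of chambers containing a given edge.

\subsection{Generalized polygons}
Our definition is equivalent to the one by $2m$-circuits in \cite{BX}. In particular any two edges of $\Gamma$ lie in a $2m$-circuit. Vertices in the same class of the bipartition have equal valence, and all vertices do if $m$ is odd \cite[Chapter 3]{Ro}.

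Let $R\subset\HH^2$ be the regular quadrilateral with angles $\pi/m$, and let $x_0$ be its center. We make every chamber isometric to $R$, which is a bi-Lipschitz change of metric. The vertex links now have girth $2\pi$ and diameter $\pi$. Hence $X$ is CAT($-1$) \cite[Chapter II.5]{BH}.

\subsection{Buildings}
The set $S$ of reflections in the sides of $R$ generates a Coxeter group $W$, with word length $\ell$. Let $\HH$ be the plane tiled by the translates of $R$, and let $\pi_0:\HH\to R$ be the quotient map. We identify $w\in W$ with the tile $wR$. A \emph{wall} is a line in the $1$-skeleton of $\HH$. The number of walls separating $v$ from $w$ is $\ell(v^{-1}w)$. Distinct walls share no ideal endpoint, since the cocompact group $W$ has no parabolic elements.

A \emph{building} of type $W$ is a set $\mathcal C$ with a map $\delta:\mathcal C\times\mathcal C\to W$ such that, whenever $\delta(o,c)=w$ and $s\in S$:
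\begin{enumerate}
\item $w=1$ if and only if $c=o$;
\item if $\delta(c,d)=s$, then $\delta(o,d)\in\{w,ws\}$, and $\delta(o,d)=ws$ if $\ell(ws)>\ell(w)$;
\item some $d$ satisfies $\delta(c,d)=s$ and $\delta(o,d)=ws$.
\end{enumerate}
We use the following standard consequences \cite[Chapter 5]{AB}. One has $\delta(b,a)=\delta(a,b)^{-1}$, and
\begin{equation}\label{add}
\delta(a,b)=vw\quad\text{if}\quad\delta(a,c)=v,\quad \delta(c,b)=w,\quad \ell(vw)=\ell(v)+\ell(w).
\end{equation}

\begin{theorem}[{\cite[Theorem 5.73]{AB}}]\label{extension}
A map $\sigma$ from a subset of $W$ to a building that satisfies $\delta(\sigma(v),\sigma(w))=v^{-1}w$ extends to such a map on all of $W$.
\end{theorem}

\section{The Davis complex as a building}

The bipartition maps $\Gamma$ onto a single edge, whose Davis complex is a square. This gives a homomorphism $W_\Gamma\to(\mathbb Z/2)^2$ and a map $\pi:X\to R$ that is an isometry on each chamber. The kernel $G$ of the homomorphism acts cocompactly and preserves $\pi$.

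\begin{prop}\label{retraction}
For each chamber $o$ there is a map $\rho_o:X\to\HH$ with $\pi_0\rho_o=\pi$ that takes each chamber isometrically onto a tile, and takes $o$ and no other chamber onto $R$. If an edge is mapped into a wall $M$, then exactly one chamber of its panel is mapped to the side of $M$ containing $R$.
\end{prop}

\begin{proof}
Identify $o$ with $R$ by $\pi$. Let $\rho_o(x)$ be the endpoint of the segment in $\HH$ that starts at $x_0$ and has the same initial direction and length as the geodesic $[x_0,x]$ of $X$. This map is continuous.

Suppose that $[x_0,x]$ contains no vertex. Lay the successive chambers that it crosses onto successive tiles, compatibly with $\pi$ and $\pi_0$. The geodesic becomes a straight segment, so $\pi_0\rho_o(x)=\pi(x)$. Such points $x$ are dense. Indeed, the link of any point is a finite graph of diameter $\pi$, so a geodesic can be prolonged in only finitely many directions. Hence the geodesics from $x_0$ through vertices are covered by countably many segments.

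It follows that $\pi_0\rho_o=\pi$ everywhere. The interior of a chamber is connected, so it is mapped into one open tile, and thus isometrically onto it. Only $x_0$ is mapped to $x_0$, so only $o$ is mapped onto $R$.

Finally, let $x$ be the midpoint of an edge mapped into $M$. As $x_0\notin M$, the image of $[x_0,x]$ is transverse to $M$. So $[x_0,x]$ arrives through a chamber of the panel that is mapped to the side of $R$. It can be prolonged into every other chamber of the panel, and so these are mapped to the other side.
\end{proof}

We call the distinguished chamber of a panel its \emph{parent}, and the others its \emph{children}, as seen from $o$.

\begin{corollary}
The chambers of $X$ form a building, with $\delta(o,c)=\rho_o(c)\in W$.
\end{corollary}

\begin{proof}
A panel of type $s$ is mapped by $\rho_o$ onto a pair $\{w,ws\}$, with exactly one chamber over the shorter element, and only $o$ lies over $1$. Hence $\delta(o,c)=s$ exactly when $o$ and $c$ are distinct members of a panel of type $s$. The three axioms follow.
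\end{proof}

By Section 2.2, all panels over a given wall $M$ have the same number $q_M\ge2$ of children, and $q_{wM}=q_M$ for $w\in W$.

\begin{remark}
This is already enough for a reader who is willing to quote \cite{Xie}. Take as apartments the images of $W$ under the maps in Theorem \ref{extension}. Any two chambers lie in one. Two apartments containing $o$ are both mapped isomorphically onto $\HH$ by $\rho_o$, which gives an isomorphism between them fixing their intersection. So $X$ is a Fuchsian building in the sense of \cite{BX}. The rest of this note removes the need for \cite{Xie}.
\end{remark}

\section{Cycles in the Davis complex}

Orient the chambers by $\pi$. A \emph{cycle} is a real cellular $2$-cycle with possibly infinite support, that is, a function on chambers whose sum over each panel is zero.

After a bounded perturbation, we always assume that a quasi-isometry $f:X\to X'$ sends vertices to vertices and edges to edge paths of bounded length. We write $\bar f$ for a quasi-inverse. Since $X'$ is contractible and $2$-dimensional, the loop $f(\partial c)$ bounds a unique finite $2$-chain $\sum a(c',c)c'$. There are finitely many such loops modulo $G'$. So the $a(c',c)$ are bounded integers, and they vanish unless $c'$ is within a fixed distance of $f(c)$. The formula
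\begin{equation}\label{push}
f_*y(c')=\sum_c a(c',c)\,y(c)
\end{equation}
therefore takes cycles to cycles, and $\|f_*y\|_p\le C\|y\|_p$ for all $p\ge1$.

\begin{lemma}\label{functor}
If $f$ and $g$ are at bounded distance, then $f_*=g_*$. In particular $f_*$ is bijective, with inverse $\bar f_*$.
\end{lemma}

\begin{proof}
For each vertex $v$ choose a shortest edge path $h(v)$ from $f(v)$ to $g(v)$. For each edge $e$ let $h(e)$ be the finite $2$-chain bounded by $g(e)-f(e)-h(\partial e)$. Uniqueness of fillings gives $g_*c-f_*c=h(\partial c)$, and also $\bar f_*f_*=(\bar ff)_*$. All sums involved are locally finite, so $g_*y-f_*y=h(\partial y)=0$ for every cycle $y$.
\end{proof}

Let $q_w$ be the product of the $q_M$ over the walls separating $1$ from $w$. Then $q_{vw}\le q_vq_w$, with equality when lengths add. By induction on length, $\rho_o$ maps exactly $q_w$ chambers to $w$. The \emph{radial cycle} centered at $o$ is
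\[
z_o(c)=(-1)^{\ell(w)}q_w^{-1},\qquad w=\rho_o(c).
\]
Each child carries $-1/q_M$ times the value of its parent, so this is a cycle. We have
\[
\|z_o\|_p^p=Z(p):=\sum_{w\in W}q_w^{1-p}.
\]

\begin{lemma}\label{critical}
There is $p_0\in(1,3)$ such that $Z(p)<\infty$ exactly when $p>p_0$. In particular $Z(p)\to\infty$ as $p\downarrow p_0$.
\end{lemma}

\begin{proof}
The number of elements of length $n$ grows exponentially and is at most $4\cdot3^{n-1}$, and these elements satisfy $2^n\le q_w\le C^n$. So $Z$ diverges near $p=1$ and converges at $p=3$. The sums $\sum_{\ell(w)=n}q_w^{1-p}$ are submultiplicative in $n$. Hence $Z(p)<\infty$ exactly when one of them is less than $1$, which is an open condition on $p$.
\end{proof}

Fix $o$ and $p>1$. If a panel $P$ has parent $c$ and children $d_1,\dots,d_q$, the \emph{excess} of a cycle $y$ at $P$ is
\[
E_P(y)=q^{p-1}\sum_{i=1}^q|y(d_i)|^p-|y(c)|^p.
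\]
By strict convexity $E_P(y)\ge0$, with equality exactly when $y(d_i)=-y(c)/q$ for all $i$. Thus all excesses vanish exactly when $y$ is a multiple of $z_o$.

\begin{prop}\label{ineq}
There is $\kappa>0$ such that, for every chamber $o$, every cycle $y$ and every $p\in(1,3]$,
\[
\|y\|_p^p\ \ge\ Z(p)\Big(|y(o)|^p+\kappa\sum_PE_P(y)\Big).
\]
Infinite values are allowed, with $\infty\cdot0=0$.
\end{prop}

\begin{proof}
Write $v\le w$ if a minimal gallery from $1$ to $w$ passes through $v$. This holds if a segment from $x_0$ to an interior point of $w$ meets the interior of $v$. Put
\[
\mu(w)=q_w^{p-1}\sum_{\rho_o(c)=w}|y(c)|^p,
\]
so that $\mu(1)=|y(o)|^p$ and $\|y\|_p^p=\sum_w q_w^{1-p}\mu(w)$. If $v<w$ are adjacent, the excesses of the panels over their common edge add up to $q_v^{1-p}(\mu(w)-\mu(v))$. So $\mu$ is nondecreasing. For $w\neq1$ let $\Delta(w)$ be the largest of these differences $\mu(w)-\mu(v)$. Then
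\begin{equation}\label{one}
\sum_PE_P(y)\le C\sum_{w\ne1}q_w^{1-p}\Delta(w).
\end{equation}

We assign to each $w\ne1$ a half-plane $\beta_w$ hidden behind it. Follow the ray from $x_0$ through the center of $w$ for a further distance $L$, and take a vertex $x$ of the tile reached. Take a wall through $x$ making an angle at least $\pi/4$ with the line $x_0x$, and let $\beta_w$ be its side away from $x_0$. Seen from $x_0$, the set $\beta_w$ lies within an angle $Ce^{-d(x_0,w)-L}$ of the ray. The disk $b_w$ concentric with $w$, of half its inradius, subtends an angle at least $C^{-1}e^{-d(x_0,w)}$. So we can fix $L$, independently of $w$, such that every segment from $x_0$ to $\beta_w$ meets $b_w$.

The reflection $\tau$ in the wall bounding $w^{-1}\beta_w$ has bounded length. Every tile is $t$ or $\tau t$ for some $t\subset w^{-1}\beta_w$, and $q_{wt}\le q_wq_t\le Cq_wq_{\tau t}$. Hence
\begin{equation}\label{two}
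q_w^{1-p}Z(p)\le C\sum_{t\subset\beta_w}q_t^{1-p}.
\end{equation}

Now fix a tile $t$. The segment from $x_0$ to its center meets $b_w$ whenever $t\subset\beta_w$. List these $w$ in order as $w_1<w_2<\cdots$, and put $w_i=1$ for $i\le0$. Geodesics from $x_0$ diverge exponentially. So there is $k$, depending only on $m$, such that the segment from $x_0$ to the center of any tile adjacent to $w_i$ meets the interior of $w_{i-k}$. Thus $\Delta(w_i)\le\mu(w_i)-\mu(w_{i-k})$. Summing, and using $w_i\le t$, we get
\begin{equation}\label{three}
\sum_{w:\ t\subset\beta_w}\Delta(w)\le k\,(\mu(t)-\mu(1)).
\end{equation}
Together, \eqref{one}--\eqref{three} give $\kappa Z(p)\sum_PE_P(y)\le\sum_tq_t^{1-p}(\mu(t)-\mu(1))$ for a uniform $\kappa>0$. Add $Z(p)\mu(1)$ to both sides.
\end{proof}

\section{Radial cycles centered at infinity}

Fix a chamber $c_0$, and let $o_n$ be chambers leaving every bounded set. Choose $w_n\in W$ so that $\rho_n=w_n\rho_{o_n}$ maps $c_0$ to $R$. Along a subsequence, $\rho_n$ and $z_{o_n}/z_{o_n}(c_0)$ are eventually constant on each chamber, with limits $\rho$ and $z$. We call any nonzero multiple of $z$ a \emph{radial cycle centered at infinity}. This section proves the following.

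\begin{prop}\label{radial}
Let $z$ and $z'$ be radial cycles centered at infinity in $X$ and $X'$. A quasi-isometry $g:X\to X'$ with $g_*z=z'$ is within bounded distance of an isomorphism.
\end{prop}

We may assume that the tiles $w_n$ eventually stay on one side of each wall $M$, its \emph{upper} side. Let $D_M$ be the open lower side and $I_M$ its open arc at infinity. Each panel has a parent over the upper side of its wall and $q_M$ children over the lower side. The value of $z$ at a child is $-1/q_M$ times its value at the parent. We may also assume that $w_n$ converges to the point $\infty$ of the upper half-plane model. Then each $D_M$ is a Euclidean half-disk or quadrant.

A \emph{section} is a subcomplex $A$ that $\rho$ maps isomorphically onto $\HH$. We use $\rho$ to regard $M$, $D_M$ and $I_M$ as subsets of $A\cup\partial A$. A section is convex, since $\rho$ is $1$-Lipschitz, and it contains all parents of its chambers. Call a set of chambers \emph{flat} if $\delta(a,b)=\rho(a)^{-1}\rho(b)$ on it. Sections are flat by \eqref{add}.

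\begin{lemma}\label{sections}
\textup{(1)} Every flat set lies in a section.

\textup{(2)} Let a section $A$ contain the parent of a panel over $M$, and let $d\not\subset A$ be a child in this panel. Then some section contains $d$ and $A\setminus D_M$.

\textup{(3)} With $A$ and $d$ as in \textup{(2)}, every section $B\supset d$ misses $D_M\subset A$, and $\partial B$ misses $I_M\subset\partial A$.
\end{lemma}

\begin{proof}
(1) Let $F$ be finite and flat. For large $n$ the set $F\cup\{o_n\}$ is flat for $\rho_n$. By Theorem \ref{extension} it lies in a subcomplex that $\rho_n$ maps isomorphically onto $\HH$. By local finiteness these subconverge to a section. A second limit handles infinite sets.

(2) The chambers of $A\setminus D_M$ together with $d$ form a flat set, by \eqref{add}.

(3) A geodesic from the midpoint of the panel's edge to a point of $D_M\cup I_M$ starts inside the child contained in $A$. That child is not in $B$, and $B$ is convex.
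\end{proof}

An \emph{ancestor} of a chamber is obtained by passing to a parent zero or more times. For a tile $w$, let $K(w)$ be the intersection of the half-planes $\overline{D_M}$ containing $w$. It is convex in the Euclidean sense and contains every point vertically below $w$. A chamber $d$ over $K(w)$ has an ancestor over $w$, found by lifting a minimal gallery. This ancestor is unique, because a section through $d$ contains all ancestors of $d$. In particular,
\begin{equation}\label{anc}
\text{a parent and child that both lie over $K(w)$ have the same ancestor over $w$.}
\end{equation}

Call a cycle $y$ \emph{positive} if $y/z\ge0$. A section $A$ defines a positive cycle $[A]$, equal to $\sgn z$ on $A$ and to $0$ elsewhere.

\begin{lemma}\label{positive}
Let $y$ be a positive cycle with integer values.

\textup{(1)} The support of $y$ is a union of sections.

\textup{(2)} On any finite set $Q$ of chambers, $y$ agrees with a positive cycle $\tilde y$ for which $\tilde y/z$ is bounded.
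\end{lemma}

\begin{proof}
(1) The support contains the parent of a panel if and only if it contains a child. So we can lift galleries of $\HH$ to chains of parent--child steps within the support.

Let $y(c)\ne0$. Take a horizontal line below $\rho(c)$ that misses the vertices and is transverse to the walls. Lift the gallery of tiles that it crosses to a chain $(c_i)_{i\in\mathbb Z}$ in the support, starting from a descendant of $c$. For a tile $w$ above the line, the indices $i$ with $\rho(c_i)\subset K(w)$ form a nonempty interval. By \eqref{anc} these $c_i$ have a common ancestor $\sigma(w)$ over $w$. It lies in the support, and $\sigma(\rho(c))=c$. For adjacent tiles the sets $K(w)$ are nested, so $\sigma$ takes them to a parent and its child. Lowering the line and passing to a limit gives a section through $c$ in the support.

(2) Subtracting sections by (1), we see that $y$ agrees on $Q$ with a finite sum of cycles $[A]$. So assume $y=[A]$ and $Q\neq\emptyset$. Let $F$ be the set of chambers of $A$ over $\rho(Q)$, and let $U$ be the union of the sections containing $F$. Put $\tilde y=0$ off $U$, and for $c\subset U$ put
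\[
\tilde y(c)=\sgn z(c)\prod q_M^{-1},
\]
where $M$ runs over the walls with $\rho(c)$ on the lower side and all of $\rho(F)$ on the upper side. Then $\tilde y=[A]$ on $Q$.

Consider a panel over $M$ with a chamber in $U$. Its parent lies in $U$. If $\rho(F)$ is on the upper side of $M$, all the children lie in $U$ by Lemma \ref{sections}(2). Otherwise some $a\in F$ lies over $D_M$. By flatness, exactly one child then lies in $U$, namely the parent of the panel as seen from $a$. In both cases $\tilde y$ sums to zero over the panel.

Finally fix $a\in F$. Then $|z(c)/z(a)|$ is at least the product of the $q_M^{-1}$ over the walls with $\rho(c)$ on the lower side and $\rho(a)$ on the upper side. This product differs from $|\tilde y(c)|$ only by factors from the finitely many walls that separate two tiles of $\rho(F)$. So $\tilde y/z$ is bounded.
\end{proof}

From now on $g$ is as in Proposition \ref{radial}.

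\begin{lemma}\label{bijection}
There is a bijection $A\mapsto A'$ from the sections of $X$ to those of $X'$ with $g_*[A]=[A']$.
\end{lemma}

\begin{proof}
Both $|z|$ and $|z'|$ change by bounded factors between adjacent chambers. So \eqref{push}, applied to $g$ and $\bar g$, shows that $|z(c)|$ and $|z'(c')|$ are comparable when $c'$ is near $g(c)$.

Let $y$ be a positive cycle with $y/z$ bounded. Then $g_*y/z'$ is bounded; let $\lambda$ be its infimum. We claim that $\lambda\ge0$. The function $u=g_*y/z'-\lambda$ is nonnegative, and its value at the parent of a panel is its mean over the children. So it grows by at most a bounded factor in each generation. For each $r$, the set $K(w)$ contains a ball of radius $r$ whose distance from $w$ is bounded in terms of $r$. By \eqref{anc}, the descendants of any chamber therefore fill a ball of radius $r$ within a number of generations depending only on $r$. Since $\inf u=0$, there are balls of radius $r$ on which $u$ is as small as we please. Take $r$ large and apply \eqref{push} to $y-\lambda z=\bar g_*(uz')$. It shows that $y/z-\lambda$ takes values arbitrarily near $0$. This proves the claim.

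By Lemma \ref{positive}(2), $g_*$ therefore preserves positive integral cycles. So does $\bar g_*$. By Lemma \ref{positive}(1), the minimal nonzero positive integral cycles are exactly the cycles $[A]$.
\end{proof}

By \eqref{push}, $A'$ is at finite Hausdorff distance from $g(A)$. So the boundary homeomorphism $\partial g$ takes $\partial A$ onto $\partial A'$. Also by \eqref{push}, the map $A\mapsto A'$ is a homeomorphism, where a basic neighborhood of a section consists of the sections sharing a given finite set of its chambers.

\begin{lemma}\label{walls}
For each section $A$ there is an isometric isomorphism $\phi_A:A\to A'$ whose boundary map is the restriction of $\partial g$.
\end{lemma}

\begin{proof}
Call an open arc $I\subset\partial A$ with distinct endpoints \emph{detachable} if there is a section $B$ such that $\partial A\setminus I\subset\partial B$ and the boundaries of all sections in some neighborhood of $B$ miss $I$. Both $\partial g$ and its inverse preserve detachable arcs. Each $I_M$ is detachable, by Lemma \ref{sections}(2) and (3).

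\emph{Claim. If $\zeta$ is an endpoint of a detachable arc $I$, then $I\supset I_M$ for some wall $M$ ending at $\zeta$.}

Let the neighborhood of $B$ be given by a finite set $F$ of chambers. Since $A\cap B$ contains a half-plane, we may assume that $F$ includes a chamber $a_0$ of $A\cap B$. Take rays in $A$, missing the vertices, from the center of $a_0$ to points $\zeta_n\in I$ with $\zeta_n\to\zeta$. The $n$th ray leaves $B$ from a chamber $c_n$, across a wall $M_n$. As $B$ contains the parents of its chambers, $c_n$ is the parent of the panel crossed. By Lemma \ref{sections}(3), $\zeta_n\in I_{M_n}\subset I$.

Let $T_n$ be the set of chambers on the ray from $c_n$ onward. No section contains $F\cup T_n$, so this set is not flat. But $F\cup\{c_n\}$ and $T_n$ are flat. By \eqref{add}, some wall $N_n$ separates $\rho(c_n)$ both from a tile of $\rho(F)$ and from a tile of $\rho(T_n)$. The ray thus crosses $N_n$ at or after its crossing of $M_n$. This has two consequences. First, $N_n=M_n$ or $N_n$ has an endpoint in $I_{M_n}$. Second, $N_n$ separates $\rho(a_0)$ from a tile of $\rho(F)$, so there are only finitely many walls $N_n$.

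If there were infinitely many walls $M_n$, a subsequence of the arcs $I_{M_n}$ would shrink to $\zeta$ without containing it. This contradicts the two consequences. So one wall $M$ occurs infinitely often, and it ends at $\zeta$. The claim follows.

Now let $\zeta$ be an endpoint of a wall $M$ of $A$. By the claim, $\partial g(I_M)\supset I_{M'}$ for a wall $M'$ ending at $\partial g(\zeta)$. Likewise $\partial g^{-1}(I_{M'})\supset I_{M''}$ for a wall $M''$ ending at $\zeta$. Then $M''=M$, so $\partial g(I_M)=I_{M'}$. By symmetry, $\partial g$ induces a bijection between the walls of $A$ and those of $A'$.

Three walls cannot bound a triangle: it would be a union of tiles of total area at most $\pi-3\pi/m$, whereas one tile has area $2\pi-4\pi/m$. So vertices correspond to maximal families of pairwise crossing walls, and walls that cross a given wall at different vertices are disjoint. The cyclic order of the endpoints of walls therefore determines the vertices, their order along each wall, and the cyclic order of the edges at each vertex. We obtain an isomorphism of tilings $\phi_A$. In particular $m=m'$, and $\phi_A$ is realized by an isometry. Its boundary map agrees with $\partial g$ on the endpoints of walls, which are dense.
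\end{proof}

\begin{proof}[Proof of Proposition \ref{radial}]
Each point of a section $A$ is the intersection of two perpendicular lines of $A$. By the Morse lemma, $\phi_A$ is therefore within a distance of $g|_A$ that does not depend on $A$. Each interior point of a half-plane is the intersection of two lines in it. So an isometric embedding of a half-plane in $X'$ is determined by its boundary values.

Let sections $A$ and $B$ share a chamber $c$. We show that $\phi_A=\phi_B$ on $c$. Put $A_0=A$. If $A_n=B$, put $A_{n+1}=B$. Otherwise take a chamber $d$ of $B$, not in $A_n$, at least gallery distance from $c$. It is a child of a chamber of $A_n\cap B$. By Lemma \ref{sections}(2) and (3), some section $A_{n+1}$ contains $d$ and shares with $A_n$ a half-plane containing $A_n\cap B$. On this half-plane $\phi_{A_{n+1}}=\phi_{A_n}$. The sets $A_n\cap B$ increase and exhaust $B$. So the maps $\phi_{A_n}$ define an isometric embedding of $B$ that agrees with $\phi_A$ on $c$. It is at bounded distance from $g|_B$, and so it is $\phi_B$.

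Every chamber lies in a section, together with its parents, and vertex links are connected. Hence the maps $\phi_A$ fit together to a cellular map $X\to X'$ at bounded distance from $g$. The same construction for $\bar g$ gives its inverse.
\end{proof}

\section{Proof of the main result}

Let $f:X\to X'$ be a quasi-isometry. Given a chamber $o$, put $y=f_*z_o$ and choose $o'$ with $y(o')\neq0$. Since $\|y\|_p^p\le CZ(p)$, Proposition \ref{ineq} gives $Z'(p)\le CZ(p)$ for $1<p\le3$. By symmetry $Z$ and $Z'$ are comparable, so they have the same critical exponent $p_0$. Proposition \ref{ineq} now bounds $\sum_PE_P(y)$, as seen from $o'$, uniformly for $p_0<p\le3$. By Fatou's lemma, and by the same proposition at $p_0$,
\begin{equation}\label{finite}
\sum_PE_P(y)<\infty\quad\text{and}\quad\|y\|_{p}=\infty\qquad\text{for }p=p_0.
\end{equation}

Call a chamber $c'$ of $X'$ \emph{good} if there are a chamber $c$ of $X$, its \emph{partner}, and a sign $\epsilon$ such that $f_*\eta(c')=\epsilon\,\eta(c)$ for all cycles $\eta$. Otherwise call $c'$ \emph{bad}. Distinct good chambers cannot share a partner, because $f_*$ is onto and $|z_{c'}|$ equals $1$ only at $c'$.

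\begin{lemma}\label{bad}
For every chamber $o$, we have $\sum_{c'\ \mathrm{bad}}|f_*z_o(c')|^{p_0}<\infty$.
\end{lemma}

\begin{proof}
Keep $y$ and $o'$ as above, and take $p=p_0$. Let $e_n(c')$ be the sum of the $E_P(y)$ over the panels within distance $n$ of $c'$. By \eqref{finite}, $\sum_{c'}e_n(c')<\infty$ for each $n$. So if the lemma fails, there are distinct bad chambers $c_n'$ with
\[
e_n(c_n')\le|y(c_n')|^{p_0}/n.
\]
Choose $c_n$ with $f(c_n)$ at bounded distance from $c'_n$. Then $|y(c_n')|\le C|z_o(c_n)|$ by \eqref{push}.

Passing to a subsequence, write $c_n=\gamma_nc$ and $c'_n=\gamma_n'c'$ with $c,c'$ fixed, $\gamma_n\in G$ and $\gamma_n'\in G'$. Put
\[
f_n=(\gamma_n')^{-1}f\gamma_n,\qquad o_n=\gamma_n^{-1}o,\qquad o_n'=(\gamma_n')^{-1}o'.
\]
Along a further subsequence, $f_n$ is eventually constant on each edge, and the limit defines a quasi-isometry $g$. The chambers $o_n$ and $o_n'$ leave every bounded set. So we may also assume that $z_{o_n}/z_{o_n}(c)$ and $z_{o_n'}/z_{o_n'}(c')$ converge to radial cycles $z$ and $z'$ centered at infinity. For each panel $P$ of $X'$, with its limiting parent,
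\[
E_P(g_*z)=\lim_n\frac{E_{\gamma_n'P}(y)}{|z_o(c_n)|^{p_0}}=0.
\]
Hence $g_*z$ is a multiple of $z'$, and it is nonzero by Lemma \ref{functor}. By Proposition \ref{radial}, $g_*$ is induced by an isomorphism, so $c'$ is good for $g$. For large $n$, formula \eqref{push} at $c'$ is the same for $f_n$ as for $g$. So $c_n'$ is good for $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=\Sigma_{\Gamma_1}$ and $X'=\Sigma_{\Gamma_2}$. Replacing $f$ by $\bar f$ if necessary, we may assume that $Z(p)\le Z'(p)$ along a sequence $p\downarrow p_0$.

Let $o'$ be a good chamber with partner $o$, and put $y=f_*z_o$. Then $|y(o')|=1$. The good chambers contribute at most $\|z_o\|_p^p=Z(p)$ to $\|y\|_p^p$. By Lemma \ref{bad}, the bad ones contribute at most a constant $C$ independent of $p\in[p_0,3]$. Along our sequence, Proposition \ref{ineq} at $o'$ gives
\[
1+\kappa'\sum_PE_P(y)\ \le\ \frac{Z(p)+C}{Z'(p)}\ \le\ 1+\frac{C}{Z'(p)}.
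\]
The right side tends to $1$ by Lemma \ref{critical}. So every excess of $y$ vanishes at $p_0$, and $f_*z_o=\pm z_{o'}$.

By \eqref{finite} and Lemma \ref{bad} there are infinitely many good chambers, and their partners are distinct. Letting $o'$ run through them and normalizing, we find that $f_*$ takes a radial cycle centered at infinity to another. By Proposition \ref{radial}, $f$ is within bounded distance of an isomorphism. This is an isometry for the cubical metrics as well as for the hyperbolic ones.

If $W_{\Gamma_1}$ and $W_{\Gamma_2}$ are quasi-isometric, then so are their Davis complexes. These are then isomorphic, and so are their vertex links $\Gamma_1$ and $\Gamma_2$. The converse is immediate.
\end{proof}

\end{document}
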